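\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Geometric decomposition of abelian varieties over $\FF_2$ of any given order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Nelly-Warady and Kedlaya found the geometric decomposition of every simple abelian variety over $\FF_2$ with one rational point; infinitely many of these are not geometrically simple. We show that no other order behaves this way: a simple abelian variety over $\FF_2$ with $m>1$ rational points is geometrically simple once its dimension is at least $70\log_2 m$. This is best possible apart from the constant. For $m=2$ and $m=3$ we find all of the exceptions and decompose them.
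\end{abstract}

\maketitle

\section{Introduction}

The \emph{order} of an abelian variety $A$ over $\FF_q$ is the integer $\#A(\FF_q)$. For $q>2$, each order is attained by only finitely many isogeny classes of simple abelian varieties (see Kadets \cite{kadets}). For $q=2$, each order is attained by infinitely many. This is due to Madan--Pal \cite{madan-pal} for order $1$, where their classification was completed by Robinson \cite{robinson}, and to Kedlaya \cite{kedlaya} in general.

D'Nelly-Warady--Kedlaya \cite[Theorem~1.1]{dk} computed the decomposition over $\ol{\FF}_2$ of each simple abelian variety of order $1$. Apart from a few cases of small dimension, the $n$-th Madan--Pal variety is geometrically simple if $n$ is a power of $2$, and is otherwise geometrically isogenous to the square of a simple abelian variety. Their proof starts from the Madan--Pal classification, which has no known counterpart for larger orders. There is a test for geometric simplicity in terms of the Weil polynomial \cite{howe-zhu}, a description of the ordinary varieties of a given dimension which fail it \cite{novoselov}, and a construction of geometrically simple varieties of each large order \cite{vanbommel}. These results do not limit how many varieties of a given order can split.

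Our main result treats all of the remaining orders at once. (It is proved in \S\ref{sec:geometric}.)

\begin{theorem} \label{T:main}
Let $A$ be a simple abelian variety over $\FF_2$ of order $m>1$. If
\[
\dim(A) \geq 70 \log_2 m,
\]
then $A$ is geometrically simple. In particular, for each $m>1$, only finitely many isogeny classes of simple abelian varieties over $\FF_2$ of order $m$ fail to be geometrically simple.
\end{theorem}

The logarithm cannot be replaced by a function of slower growth, and the constant $70$ cannot be replaced by $4$. We do not determine the optimal constant, although any constant greater than $2$ works for a set of orders of density $1$; see \S\ref{sec:additional}.

For the first two orders beyond $1$ we obtain the full answer. (The proof is in \S\ref{sec:small}.)

\begin{theorem} \label{T:small}
Let $A$ be a simple abelian variety over $\FF_2$ of order $2$ or $3$. Then $A_{\ol{\FF}_2}$ is isogenous to $B^f$ with $B$ simple over $\ol{\FF}_2$, where $f=2$ if the real Weil polynomial of $A$ is $P(3-T)$ for one of the six polynomials $P$ in Table~\ref{table:exceptions}, and $f=1$ otherwise.
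\end{theorem}

\begin{table}[ht]
\begin{tabular}{c|c|l}
Row & Order & $P(T)$ \\ \hline
1 & 2 & $T^2-6T+2$ \\
2 & 2 & $T^4-8T^3+18T^2-12T+2$ \\ \hline
3 & 3 & $T^2-6T+3$ \\
4 & 3 & $T^4-9T^3+24T^2-21T+3$ \\
5 & 3 & $T^6-12T^5+51T^4-96T^3+81T^2-27T+3$ \\
6 & 3 & $T^6-15T^5+78T^4-165T^3+135T^2-36T+3$
\end{tabular}
\caption{The exceptions in Theorem~\ref{T:small}.}
\label{table:exceptions}
\end{table}

As in \cite{dk}, two Frobenius eigenvalues whose ratio is a root of unity give a solution of one fixed equation in three variables. For order $1$ all three coordinates are roots of unity. For larger orders two of them are not, but they have small height if the order is small compared with the dimension. This is the setting of the Bogomolov property for tori, proved by Zhang \cite{zhang}. To get a numerical bound we raise the solution to a prime power and apply Fermat's congruence. That idea is due to Dobrowolski \cite{dobrowolski}, and was used on subvarieties of tori by Bombieri--Zannier \cite{bombieri-zannier} and Amoroso--David \cite{amoroso-david}. The difficulty is that the power may again be a solution. We show by a valuation argument that this cannot happen for all of the primes
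\[
41, 47, 53, 59 \qquad \mbox{and} \qquad 61, 67, 73, 79,
\]
using the fact that they form two arithmetic progressions (Lemma~\ref{L:nonvanishing}). No step requires a computer.

The same argument extends \cite[Corollary~1.2]{dk}, on geometric isogeny factors shared by different varieties, to all orders.

\begin{corollary} \label{C:main}
Let $A_1, A_2$ be nonisogenous simple abelian varieties over $\FF_2$, of orders $m_1, m_2$, with $\Hom(A_{1,\ol{\FF}_2}, A_{2,\ol{\FF}_2}) \neq 0$. Then either $m_1 = m_2 = 1$ or
\[
\frac{\log_2 m_1}{\dim(A_1)} + \frac{\log_2 m_2}{\dim(A_2)} > \frac{1}{35}.
\]
Moreover, for each $M$ there are, up to isogeny, only finitely many such pairs with $m_1, m_2 \leq M$.
\end{corollary}

\section{Weil numbers}

A \emph{Weil number} will mean an algebraic integer whose conjugates all have absolute value $\sqrt{2}$. Weil numbers and roots of unity lie in the compositum of all CM fields, where complex conjugation commutes with every embedding into $\CC$. We write $\EE$ for the average of an expression over the complex embeddings of a number field containing the numbers that appear in it. Thus $\EE \log|z| \geq 0$ for every nonzero algebraic integer $z$. If $\zeta$ is a root of unity of order $n>1$, then $1-\zeta$ is a unit unless $n$ is a power of a prime $p$, in which case
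\begin{equation} \label{eq:cyclotomic}
\EE \log|1-\zeta| = \frac{\log p}{\phi(n)}.
\end{equation}

The \emph{Weil polynomial} $W(X)$ of an abelian variety of dimension $g$ over $\FF_2$ is the characteristic polynomial of Frobenius. The order is $W(1)$, and the \emph{real Weil polynomial} $R$ is defined by $W(X) = X^g R(X+2/X)$. We use the following parts of Honda--Tate theory (see \cite{waterhouse-milne} and \cite[\S\S 2--3]{dk}).
\begin{itemize}
\item Two abelian varieties over a finite field are isogenous if and only if their Weil polynomials agree. They admit a nonzero homomorphism if and only if these polynomials have a common root.
\item Isogeny classes of simple abelian varieties over $\FF_2$ correspond to conjugacy classes of Weil numbers. The Weil polynomial is irreducible, except for $(X^2-2)^2$, which has order $1$.
\item If the Weil polynomial is irreducible and no ratio of two distinct roots is a root of unity, then the variety is geometrically simple.
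\end{itemize}
If $A$ is simple of dimension $g$ and order $m$, and $\alpha$ is a Frobenius eigenvalue, then
\begin{equation} \label{eq:order}
\EE \log_2 |1-\alpha|^2 = \frac{\log_2 m}{g}.
\end{equation}

The next two lemmas are needed only in \S\ref{sec:small} and \S\ref{sec:additional}. In both, $A$ is simple over $\FF_2$ of dimension $g$ and order $m>1$, with Weil polynomial $W$ and Frobenius eigenvalue $\alpha$, and $K = \QQ(\alpha)$.

\begin{lemma} \label{L:dichotomy}
If $A$ is not geometrically simple, then either $W \in \ZZ[X^d]$ for some $d>1$, or there are an automorphism $\sigma$ of $K$ and a root of unity $\zeta \in K \setminus \{\pm 1\}$ with $\sigma(\alpha) = \zeta\alpha$.
\end{lemma}
\begin{proof}
Let $d$ be the least positive integer with $\QQ(\alpha^d) \neq K$. By \cite[Lemma~5]{howe-zhu}, either $W \in \ZZ[X^d]$ or $K$ is generated over $\QQ(\alpha^d)$ by a root of unity. In the second case $K/\QQ(\alpha^d)$ is Galois, and a nontrivial automorphism multiplies $\alpha$ by a root of unity $\zeta \neq 1$. If $\zeta=-1$, then $W \in \ZZ[X^2]$.
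\end{proof}

\begin{lemma} \label{L:restriction}
If $W \in \ZZ[X^d]$ for some $d>1$, then $g \leq 2\log_2 m$. If also $m \leq 3$, then $W$ is $X^2+2$, $X^4-3X^2+4$, or $X^4-2X^2+4$.
\end{lemma}
\begin{proof}
We may take $d$ to be prime. If $d$ is odd, then $d \mid g$ and
\[
m \geq (2^{d/2}-1)^{2g/d} \geq (2\sqrt{2}-1)^{2g/3} > 1.49^g,
\]
which exceeds both $2^{g/2}$ and $3$. If $d=2$, then $(2/g)\log_2 m = \EE\log_2|1-\alpha^2|^2$. This is at least $1$, because
\[
|1-\alpha^2|^2 = 1 + |\alpha-\ol\alpha|^2 \geq 2|\alpha-\ol\alpha|
\]
and $\alpha - \ol\alpha \neq 0$. For $m \leq 3$ we get $g \leq 3$. Now $\alpha^2$ has degree $g$. If $g$ is odd, then $\alpha^2$ has a real conjugate and so equals $-2$. If $g=2$, then $W = X^4+(m-5)X^2+4$.
\end{proof}

\section{Reduction to an equation on the unit circle}
\label{sec:reduction}

Until the end of \S\ref{sec:powers}, let $\alpha_1$ and $\alpha_2 = \zeta\alpha_1$ be Weil numbers, where $\zeta$ is a root of unity of order $n>1$. They need not be conjugate. Put $u_i = 1-\alpha_i$ and
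\[
s = \frac{\ol u_1}{\zeta u_1}, \qquad t = \frac{u_2}{\zeta \ol u_2}, \qquad \omega = \zeta st, \qquad N = u_1 \ol u_1 u_2 \ol u_2.
\]
All conjugates of $s$, $t$, $\omega$ lie on the unit circle. In view of \eqref{eq:order}, our goal is a lower bound on $\EE\log_2 N$ when $N$ is not a unit.

The following is the equation of \cite[Lemma~5.2]{dk} in different coordinates.

\begin{lemma} \label{L:equation}
We have $F(s,t,\zeta) = 0$, where
\begin{align*}
F(z_1,z_2,z_3) &= (2-z_3)z_1z_2 + (1-z_3)z_1 + (1-z_3)z_2 - (z_3+z_3^{-1}) \\
&\quad + (1-z_3^{-1})z_2^{-1} + (1-z_3^{-1})z_1^{-1} + (2-z_3^{-1})z_1^{-1}z_2^{-1}.
\end{align*}
\end{lemma}
\begin{proof}
For $\eta_i = u_i/\ol u_i$ we have $\alpha_i - \eta_i\ol\alpha_i = 1-\eta_i$. Multiply the equation for $i=1$ by $\zeta$ and subtract the one for $i=2$. Since $\zeta\eta_1 = \ol s$ and $\eta_2 = \zeta t$, the result is
\[
(t-\ol s)\,\ol\alpha_1 = \zeta - 1 - \ol s + \zeta t.
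\]
Taking squared absolute values gives
\[
4 - 4\Real(st) = 4 + 2\Real\bigl((1-\zeta)(s+t) - \zeta st - \zeta\bigr),
\]
which is the claim.
\end{proof}

\begin{lemma} \label{L:omega}
We have $\omega \neq 1$ and
\begin{equation} \label{eq:omega}
\zeta u_1 \ol u_2 = \zeta + 2 - (\zeta\alpha_1 + \ol\alpha_1) = \frac{\zeta-1}{\omega-1}.
\end{equation}
In particular, $N = |1-\zeta|^2/|1-\omega|^2$.
\end{lemma}
\begin{proof}
The first equality follows from $\alpha_1\ol\alpha_1 = 2$. In the same way $\ol u_1 u_2 = 1+2\zeta - (\zeta\alpha_1+\ol\alpha_1)$. Hence $\zeta u_1\ol u_2(\omega-1) = \ol u_1u_2 - \zeta u_1\ol u_2 = \zeta-1$.
\end{proof}

\section{The torsion case}

We first suppose that $\omega$ is a root of unity. Here archimedean estimates are enough.

\begin{lemma} \label{L:torsion}
If $\omega$ is a root of unity and $N$ is not a unit, then $\EE\log_2 N \geq 1/30$.
\end{lemma}
\begin{proof}
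By \eqref{eq:omega}, $1-\omega$ divides $1-\zeta$ and the quotient is not a unit. Hence $n$ is a power of a prime $p$, and either $1-\omega$ is a unit or the order of $\omega$ is a power of $p$ larger than $n$. By \eqref{eq:cyclotomic}, $\EE\log_2 N$ equals $2(\log_2 p)/\phi(n)$ in the first case and is at least $(\log_2 p)/\phi(n)$ in the second.

Put $C = (1+\sqrt{2})^2$. Since $|u_i| \geq \sqrt{2}-1$, in every embedding we have
\[
|1-\omega| \leq C|1-\zeta|.
\]

Suppose that $\omega \notin \QQ(\zeta)$. The trace of $\omega$ from $\QQ(\zeta,\omega)$ to $\QQ(\zeta)$ is zero or a root of unity, as one sees by writing $\omega$ as a product of roots of unity of prime power order. The extension has degree at least $2$, so some embedding with $\zeta = e^{2\pi i/n}$ has $\Real(\omega) \leq 1/2$. There $|1-\omega| \geq 1$, whence $n \leq 2\pi C < 37$. Thus $\phi(n) \leq 30$, which suffices.

Suppose instead that $\omega \in \QQ(\zeta)$. Then $1-\omega$ is a unit, so $p$ is odd and $-\omega$ is an $n$-th root of unity. The pair $(\zeta^2, -\omega^2)$ is therefore conjugate to $(\zeta,\omega)$. Taking $\zeta = e^{2\pi i/n}$, we get
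\[
2 \leq |1-\omega^2| + |1+\omega^2| \leq 2C|1-\zeta| + C|1-\zeta^2| \leq 8\pi C/n.
\]
Hence $n \leq 73$ and $\EE\log_2 N \geq 2(\log_2 3)/72 > 1/30$.
\end{proof}

\section{Prime powers of a solution}
\label{sec:powers}

We turn to the case where $\omega$, or equivalently $st$, is not a root of unity. Put
\[
F_k = F(s^k,t^k,\zeta^k), \qquad S = \{41,47,53,59,61,67,73,79\}.
\]

\begin{lemma} \label{L:nonvanishing}
If $st$ is not a root of unity, then $F_k \neq 0$ for some $k \in S$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{L:equation}, $F_k=0$ for all $k \in S \cup \{1\}$; unless we say otherwise, $k$ ranges over this set. We regard $F_k$ as a sum of the seven terms displayed in Lemma~\ref{L:equation}, in that order.

By Kronecker's theorem $st$ is not an algebraic integer, so $v(st) \neq 0$ for some nonarchimedean valuation $v$ on $\ol\QQ$. Congruences below are modulo the maximal ideal of $v$. The polynomial $F$ is unchanged if we swap $z_1$ and $z_2$, or invert all three variables. We may therefore assume that
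\[
v(s) = -a < 0, \qquad v(t) = b, \qquad -a \leq b < a.
\]
In a vanishing sum the least valuation is attained at least twice. We apply this in three cases.

\emph{Case $b>0$.} If $1-\zeta^k$ were a unit at $v$, the second term would be the only one of least valuation. So $\zeta^k \equiv 1$, and the first term has valuation $k(b-a)<0$. The fourth and seventh terms are integral. The third, fifth and sixth terms have larger valuation than the second, unless all four of these vanish. Hence the first two terms have the same valuation, that is,
\[
v(1-\zeta^k) = kb.
\]
For $k=1$ this shows that $n$ is a prime power, so some $k \in S$ is prime to $n$. For that $k$ we have $v(1-\zeta^k) = v(1-\zeta) = b$, a contradiction.

\emph{Case $b<0$.} If $2-\zeta^k$ were a unit at $v$, the first term would be the only one of least valuation. So $\zeta^k \equiv 2$. Taking $k=1,41,47$ gives $\zeta^{40} \equiv \zeta^{46} \equiv 1$, and hence $4 \equiv \zeta^2 \equiv 1$. Thus $v$ lies over $3$, we have $\zeta \equiv -1$, and the order of $-\zeta$ is a power of $3$. As $\QQ(\zeta)$ has only one prime over $3$, the number $e = v(2-\zeta^k)$ does not depend on $k$. The first term has valuation $e-k(a+|b|)$. Both $1-\zeta^k$ and the fourth term are units at $v$, and the last three terms have positive valuation.

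If $|b|<a$, then the sum of all terms but the first has valuation $-ka$. So $e = k|b|$ for every $k$, which is absurd.

If $|b|=a$, that sum has valuation at least $-ka$, so $e \geq 79a$. The first term of $F_1$ then has positive valuation, and $F_1=0$ forces $v(s+t)=0$. In particular $-t/s \equiv 1$. For $k \in S$, the identity
\[
s^k+t^k = (s+t)\,s^{k-1}\sum_{i=0}^{k-1}(-t/s)^i
\]
now gives $v(s^k+t^k) = -(k-1)a$, because $3 \nmid k$. This must equal the valuation $e-2ka$ of the first term. So $e=(k+1)a$ for every $k \in S$, which is again absurd.

\emph{Case $b=0$.} For any integer $k$, write $F_k = C_ks^k + D_k + C_{-k}s^{-k}$, where
\begin{align*}
C_k &= 2t^k - (\zeta t)^k + 1 - \zeta^k, \\
D_k &= (1-\zeta^k)t^k + (1-\zeta^{-k})t^{-k} - \zeta^k - \zeta^{-k}.
\end{align*}
These are integral at $v$, so $v(C_k) \geq ka \geq 41a$ for $k \in S$. Along a residue class modulo $6$, the $C_k$ satisfy the linear recurrence with characteristic polynomial
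\[
(X-t^6)(X-\zeta^6t^6)(X-1)(X-\zeta^6).
\]
Its coefficients are integral at $v$ and its constant term is a unit. Hence a lower bound on the valuations of four consecutive terms propagates in both directions. Since $S$ contains four consecutive members of each of the classes $\pm 1$ modulo $6$, we obtain $v(C_1), v(C_{-1}) \geq 41a$. From $F_1=0$ it follows that $D_1 \equiv 0$.

On the other hand, the congruences $C_{-1} \equiv 0$ and $C_1 \equiv 0$ can be written as
\[
(1-\zeta)t \equiv 2\zeta-1, \qquad (1-\zeta^{-1})t^{-1} \equiv 2\zeta^{-1}-1.
\]
Put $\xi = \zeta+\zeta^{-1}$. Multiplying the two congruences gives $2-\xi \equiv 5-2\xi$, so $\xi \equiv 3$. Adding them gives $D_1 \equiv \xi-2 \equiv 1$. This contradiction completes the proof.
\end{proof}

\begin{theorem} \label{T:gap}
If $N$ is not a unit, then $\EE\log_2 N > 1/35$.
\end{theorem}
\begin{proof}
By Lemma~\ref{L:torsion} we may assume that $st$ is not a root of unity. By Lemma~\ref{L:nonvanishing} there is a prime $k \in S$ with $F_k \neq 0$. The expression
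\[
G = X_1Y_1X_2Y_2\, F\!\left(\frac{Y_1}{ZX_1}, \frac{X_2}{ZY_2}, Z\right)
\]
belongs to $\ZZ[X_1,Y_1,X_2,Y_2,Z^{\pm1}]$. In the ring of algebraic integers we therefore have
\[
N^kF_k = G(u_1^k, \ol u_1^k, u_2^k, \ol u_2^k, \zeta^k) \equiv G(u_1,\ol u_1,u_2,\ol u_2,\zeta)^k = (NF_1)^k = 0 \pmod{k}.
\]
So $N^kF_k/k$ is a nonzero algebraic integer. The absolute values of the coefficients of $F$ add up to $16$, so $|F_k| \leq 16$ in every embedding. It follows that
\[
\EE\log_2 N \geq \frac{\log_2(k/16)}{k}.
\]
Over $k \in S$ the right side is smallest at $k=79$, where it exceeds $0.029 > 1/35$.
\end{proof}

\section{Geometric decompositions}
\label{sec:geometric}

We can now deduce the general statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $m>1$, the Weil polynomial of $A$ is irreducible. If $A$ is not geometrically simple, it has distinct Frobenius eigenvalues $\alpha_1, \alpha_2$ whose ratio is a root of unity. By \eqref{eq:order}, $\EE\log_2 N = 2(\log_2 m)/\dim(A)$, so $N$ is not a unit. Theorem~\ref{T:gap} then gives $\dim(A) < 70\log_2 m$. Finally, there are only finitely many Weil polynomials of bounded degree.
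\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Over some finite extension of $\FF_2$, the two varieties share a Frobenius eigenvalue. So they have eigenvalues $\alpha_1$ and $\alpha_2 = \zeta\alpha_1$ over $\FF_2$ with $\zeta$ a root of unity, and $\zeta \neq 1$ because they are not isogenous. The inequality follows from \eqref{eq:order} and Theorem~\ref{T:gap}.

The pairs with $m_1=m_2=1$ form a finite list by \cite[Corollary~1.2]{dk}. In any other pair with $m_1,m_2 \leq M$, one member, say $A_1$, has dimension less than $70\log_2 M$. We may thus fix $\alpha_1$, and it remains to bound the order $n$ of $\zeta$. As $n \to \infty$ we have $\dim(A_2) \to \infty$, and the conjugates of $\zeta$ over the fixed number field $\QQ(\alpha_1)$ become equidistributed on the unit circle. By Jensen's formula,
\begin{equation} \label{eq:twists}
\frac{\log_2 m_2}{\dim(A_2)} = \EE\log_2|1-\zeta\alpha_1|^2 \longrightarrow 1.
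\end{equation}
Hence $m_2>M$ for large $n$.
\end{proof}

\section{Orders $2$ and $3$}
\label{sec:small}

For these orders $1-\alpha$ generates a prime ideal whose residue field has only the units $\pm 1$. This will produce a second root of unity besides $\zeta$.

Keep the notation of \S\ref{sec:reduction}. Choose $w$ with $w^2 = \zeta$ and put
\[
\gamma = w\alpha_1, \qquad x = \gamma+\ol\gamma, \qquad y = w+\ol w.
\]
Every conjugate of $x$ lies in $[-2\sqrt{2},2\sqrt{2}]$. Expanding shows that the numbers $|u_i|^2 = 3-\alpha_i-\ol\alpha_i$ are the two roots of
\begin{equation} \label{eq:quadratic}
T^2 - (6-xy)T + N, \qquad \mbox{and that} \qquad N = 1+(x-y)(x-2y).
\end{equation}
In an embedding where $w = e^{i\theta}$ and $\omega = e^{2i\psi}$, equation \eqref{eq:omega} becomes
\begin{equation} \label{eq:x}
x = 3\cos\theta - \sin\theta\cot\psi.
\end{equation}

We attach the following pairs $(x,y)$ to the rows of Table~\ref{table:exceptions}, where $c = 2\cos(\pi/9)$.
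\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
Row & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
$x$ & $1$ & $\sqrt{2}-1$ & $0$ & $(\sqrt{3}+\sqrt{11})/2$ & $c-1$ & $c^2-c-3$ \\
$y$ & $0$ & $\sqrt{2}$ & $1$ & $\sqrt{3}$ & $c$ & $c^2-2$
\end{tabular}
\end{center}
In each row, $P(T)$ is the product of the distinct conjugates of the quadratic polynomial \eqref{eq:quadratic}. It is Eisenstein at $2$ or $3$, and hence irreducible.

\begin{lemma} \label{L:2n}
Suppose that $n \geq 3$ is a power of $p \in \{2,3\}$ and that $\omega$ is a root of unity of order $2n$. Then for a suitable choice of $w$, the pair $(x,y)$ is conjugate to the pair in row $2$, $3$, $5$, or $6$.
\end{lemma}
\begin{proof}
Write $\zeta = \omega^{2j}$ with $p \nmid j$ and $|j|<n/2$. Take $w = \omega^j$, so that $\theta = 2j\psi$, and put $z = \omega+\ol\omega$. For $j=-1,1,2$, formula \eqref{eq:x} reads
\[
x = 2z+1, \qquad x = z-1, \qquad x = z^2-z-3,
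\]
respectively. Note that $|j| \geq 2$ forces $n \geq 8$, and that $1+2\cos(\pi/8) > 2\sqrt{2}$.

First use the embedding with $\psi = \pi/(2n)$. If $j=-1$, then $x \geq 3$. If $j \leq -2$, then $x = 3\cos\theta + |\sin\theta|\cot\psi \geq 3$ because $\cot\psi>3$. If $j \geq 3$, then since \eqref{eq:x} decreases with $\theta$ on $(0,\pi/2)$,
\begin{align*}
x &\leq 3\cos 6\psi - \sin 6\psi\cot\psi \\
&= -1-2\cos 2\psi - 2(\cos 4\psi-\cos 6\psi) \leq -1-2\cos(\pi/8).
\end{align*}
All of these are impossible, so $j \in \{1,2\}$.

Let $j=1$. Then $z$ is conjugate to $-2\cos(\pi/n)$ if $p=2$, and to $-2\cos(2\pi/n)$ if $p=3$. Unless $n \in \{3,4,9\}$, this gives a conjugate of $x$ which is at most $-1-2\cos(\pi/8)$. The three surviving values of $n$ give rows 3, 2, and 5.

Let $j=2$, so that $p=3$. If $n \geq 27$, then $z$ is conjugate to $2\cos(\pi/3+2\pi/n) \in (0,1)$, which makes $x<-3$. So $n=9$, and we get row 6.
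\end{proof}

\begin{lemma} \label{L:necessary}
Let $A$ be a simple abelian variety over $\FF_2$ of order $p \in \{2,3\}$ which is not geometrically simple. Then its real Weil polynomial is $P(3-T)$ for some $P$ in Table~\ref{table:exceptions}.
\end{lemma}
\begin{proof}
Let $g = \dim(A)$, let $\alpha_1$ be a Frobenius eigenvalue, and put $K = \QQ(\alpha_1)$. If the Weil polynomial lies in $\ZZ[X^d]$ with $d>1$, then Lemma~\ref{L:restriction} puts us in row 1 or 3, as $g>1$. Assume that it does not. Lemma~\ref{L:dichotomy} then gives $\sigma$ and $\zeta \neq \pm1$ with $\alpha_2 = \sigma(\alpha_1) = \zeta\alpha_1$. Note that $\omega \in K$.

The ideal $\pp = (u_1)$ of $K$ is prime of norm $p$. Roots of unity of order prime to $p$ inject into its residue field, so every root of unity in $K$ is $\pm1$ times one of $p$-power order. We distinguish two cases.

\emph{Case 1: we can choose $\sigma$ with $\zeta \equiv 1 \pmod{\pp}$.} Then $n \geq 3$ is a power of $p$. The element $u_2$ lies in $\pp$ and has norm $p$, so $u_2/u_1$ is a unit. Hence $\omega$ is a unit, and by Kronecker's theorem it is a root of unity, say of order $r$. By Lemma~\ref{L:2n} and \eqref{eq:quadratic}, it is enough to show that $r=2n$.

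Suppose that $r$ is a power of $p$. By \eqref{eq:cyclotomic}, \eqref{eq:order} and Lemma~\ref{L:omega},
\[
\frac1g = \frac{1}{\phi(n)} - \frac{1}{\phi(r)}.
\]
So $r = p^hn$ with $h \geq 1$, and $g = p^h\phi(n)/(p^h-1)$. This is an integer only if $h=1$, and then $g=n$. For $p=2$ we are done. For $p=3$, comparing degrees gives $K = \QQ(\omega)$. But $2$ is inert in this field, which contradicts $2 = \alpha_1\ol\alpha_1$.

Otherwise $p=3$ and $r = 2\cdot 3^h$, with $h \geq 1$ because $1-\omega$ divides $1-\zeta$. Now $1-\omega$ is a unit, so $g = \phi(n)$. As $\phi(r) \leq 2g$, we have $3^h \leq n$. If $3^h<n$, then $\zeta e^{\pm 2\pi i/3}$ are conjugates of $\zeta$ over $\QQ(\omega)$. So in \eqref{eq:x} we may fix $\psi = \pi/r \leq \pi/6$ and move $\theta$ by multiples of $\pi/3$. One of these choices gives
\[
|x| \geq \cos(\pi/6)\sqrt{9+\cot^2\psi} \geq 3,
\]
which is impossible. Hence $r=2n$.

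\emph{Case 2: there is no such choice.} Then $p=3$, $\zeta \equiv -1 \pmod{\pp}$, and $n = 2\cdot3^h$ with $h \geq 1$. We have $\sigma^2(\alpha_1) = \zeta\sigma(\zeta)\alpha_1$, and $\zeta\sigma(\zeta)$ has $3$-power order. Since we are not in Case 1, $\zeta\sigma(\zeta) = 1$. So $\sigma$ is an involution which swaps $\alpha_1$ and $\alpha_2$. It acts nontrivially on the roots of unity in $K$. These form a cyclic group whose order is twice a power of $3$, so it acts on them by inversion.

Modulo $\pp$ we have $\ol\alpha_2 = 2/(\zeta\alpha_1) \equiv 1$, so $u_1/\ol u_2$ is a unit. Therefore $\rho = u_1u_2/(\ol u_1\ol u_2)$ is a root of unity in $K$. It is fixed by $\sigma$, so $\rho = \pm1$. Now $u_1u_2 = 1-y\gamma+\gamma^2$.

If $\rho=1$, then $(\gamma-\ol\gamma)(x-y) = 0$. We cannot have $x=y$, since then $N=1$. So $\alpha_1^2 = 2\ol\zeta$. This is not a square in $\QQ(\zeta)$, where $2$ is unramified. Hence $-\alpha_1$ is conjugate to $\alpha_1$, contrary to our assumption on the Weil polynomial.

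If $\rho=-1$, then $x^2-xy-2=0$. Thus $xy$ is a root of $T^2-y^2T-2y^2$. This polynomial is Eisenstein over $\QQ(y^2)$, because $y^2 = |1+\zeta|^2$ generates the prime over $3$. The norm of $N = 3+2y^2-2xy$ down to $\QQ(y^2)$ is therefore
\[
9-2y^2 = |2-\zeta|^2.
\]
Since $N$ divides a power of $3$, so does the norm of $2-\zeta$ to $\QQ$, which is $b^2-b+1$ for $b = 2^{3^{h-1}}$. No integer of the form $b^2-b+1$ is divisible by $9$. So $b=2$, $n=6$, and $y^2=3$, which is row 4.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:small}]
By Lemma~\ref{L:necessary}, it remains to treat the six rows. Given the pair $(x,y)$ of a row, define $\gamma$ and $w$ by $\gamma+2/\gamma = x$ and $w+1/w = y$. All conjugates of $x$ lie in $(-2\sqrt2,2\sqrt2)$ and $w^{72}=1$, so $\gamma/w$ is a Weil number. By \eqref{eq:quadratic}, the corresponding simple abelian variety $A$ has real Weil polynomial $P(3-T)$ and order $P(0)$.

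In rows 1, 2, and 3, the minimal polynomial of $x$ is $T-1$, $T^2+2T-1$, and $T$, respectively. In rows 5 and 6 it is $T^3+3T^2-3$. In these five rows, $\gamma$ defines a simple abelian variety $B$ over $\FF_2$ of dimension $\frac12\dim(A)$.

In row 4 we instead let $B$ be the simple abelian variety over $\FF_4$ with Frobenius eigenvalue $\gamma^2$. Here $\gamma^2+\ol\gamma^2$ is a root of $T^2+T-8$, whose roots in $\QQ_2$ are a unit and an element $\tau$ of valuation $3$. The unit gives slopes $0$ and $1$. The polynomial $X^2-\tau X+4$ is irreducible over $\QQ_2$, since $(\tau^2-16)/16 \equiv 3 \pmod 8$, so it gives one place of slope $1/2$ and local degree $2$. The local invariants in the Honda--Tate theorem \cite[Theorem~3.1]{dk} are the products of slope and local degree, so they are all integers. Hence again $\dim(B) = \frac12\dim(A)$.

The eigenvalues of $A$ come in pairs $\gamma/w$, $\gamma w$ having the same $72$nd power as $\gamma$. So $A$ and $B^2$ have the same Weil polynomial over $\FF_{2^{72}}$, and are isogenous there.

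Finally, we check that $B$ is geometrically simple when $\dim(B) \in \{2,3\}$. Let $\pi$ be its Frobenius eigenvalue. Some conjugate of $\pi$ is a $2$-adic unit, so no positive power of $\pi$ is real. If some power generated a proper subfield of $\QQ(\pi)$, that subfield would thus be imaginary quadratic. Then $\Delta = |\pi-\ol\pi|^2$ would be a rational number times a square in $\QQ(\pi+\ol\pi)$. In rows 2 and 4 this field is quadratic and $\Delta$ has norm $17$ or $48$, neither of which is a square. In rows 5 and 6 it is the cyclic cubic field of discriminant $81$ and $\Delta$ has norm $71$. So the valuations of $\Delta$ at the three primes over $71$ are $1,0,0$, and do not have the same parity. In every case we have a contradiction.
\end{proof}

\section{Additional properties}
\label{sec:additional}

For most orders, the factorization of $m$ excludes all roots of unity other than $\pm1$ from the Frobenius field. This gives a much smaller constant than Theorem~\ref{T:main}.

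\begin{theorem}
For all $m$ outside a set of natural density $0$, the following holds. If $A$ is a simple abelian variety over $\FF_2$ of order $m$ which is not geometrically simple, then its Weil polynomial lies in $\ZZ[X^d]$ for some $d>1$, and $\dim(A) \leq 2\log_2 m$.
\end{theorem}
\begin{proof}
Suppose that there are primes $p \equiv 3 \pmod 4$ and $p' \equiv -1 \pmod{p(p-1)}$, each dividing $m$ exactly once. Since $m$ is the norm of $1-\alpha$, the field $K = \QQ(\alpha)$ has prime ideals of norms $p$ and $p'$. The first shows that $i \notin K$. If $K$ contained a root of unity of odd prime order $\ell$, then $\ell$ would divide both $p(p-1)$ and $p'(p'-1)$. This is impossible, because $p'(p'-1) \equiv 2 \pmod{p(p-1)}$. So the only roots of unity in $K$ are $\pm1$, and Lemmas~\ref{L:dichotomy} and~\ref{L:restriction} give the conclusion.

The primes in a reduced residue class have divergent reciprocal sum, so almost every integer is divisible exactly once by one of them. Hence for any $\epsilon>0$, finitely many choices of $p$ cover all $m$ outside a set of density less than $\epsilon$. For each of these $p$, a suitable $p'$ exists for all $m$ outside a set of density $0$.
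\end{proof}

\begin{remark}
The order of growth in Theorem~\ref{T:main} is optimal. Let $\alpha_1 = (1+\sqrt{-7})/2$, let $\zeta$ be a root of unity of large order, and let $A$ be the simple abelian variety with Frobenius eigenvalue $\zeta\alpha_1$. Then $A$ is geometrically isogenous to a power of an elliptic curve, and by \eqref{eq:twists} its dimension is asymptotic to $\log_2 \#A(\FF_2)$.
\end{remark}

\begin{remark}
Row 2 of Table~\ref{table:exceptions} has $\dim(A) = 4\log_2 m$. We do not know whether every simple abelian variety of order $m>1$ with $\dim(A) > 4\log_2 m$ is geometrically simple. Theorem~\ref{T:small} confirms this for $m \leq 3$. For general $m$, a counterexample cannot have two eigenvalues whose ratio has order $n \in \{2,3,4\}$. For $n=2$ this is Lemma~\ref{L:restriction}. For the other two values, put $U = N-1$, a nonzero algebraic integer, and use \eqref{eq:quadratic}. If $n=3$, then $U \geq -1/4$ in every embedding, so $N \geq \frac32|U|^{1/2}$. If $n=4$, then
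\[
N^2 = U^2+(xy-3)^2 \geq 2\,|U(xy-3)|,
\]
and $xy \neq 3$ because $y^2=2$. In both cases $\EE\log_2 N \geq 1/2$, that is, $\dim(A) \leq 4\log_2 m$.
\end{remark}

\end{document}
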